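\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{mainquestion}{Question}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\PLB}{\mathrm{PLB}}
\newcommand{\Br}{\mathrm{B}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Brun}{\mathrm{Brun}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
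\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\title{Exceptional representations of loop braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the Cremona--Richmond configuration to construct a one-parameter family of homomorphisms from the loop braid group on five strands to the complex group $E_8$.
The free subgroup of inner automorphisms has Zariski dense image, although any four of its five generators generate a unipotent group.
A similar family maps the pure loop braid group on four strands to $E_7$.
These representations cannot be assembled from Burau representations, finite quotients and representations on fewer strands.
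For suitable parameters their images are arithmetic.
We also deduce that for every large prime $p$, the free product of five cyclic groups of order $p$ has infinitely many characteristic finite simple quotients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A loop braid is a motion of $n$ unknotted and unlinked circles in $\bR^3$.
Up to homotopy, these motions form the \emph{loop braid group} $\LB_n$, which contains the braid group $\Br_n$ and the symmetric group $\Sym_n$; see \cite{Dam} for a survey.
The complement of the circles has free fundamental group $F_n=\langle x_1,\dots,x_n\rangle$, and $\LB_n$ is the group of automorphisms of $F_n$ that send each generator to a conjugate of a generator.
In particular, $F_n$ sits inside $\LB_n$ as the normal subgroup of inner automorphisms.
It lies in the \emph{pure loop braid group} $\PLB_n$, the kernel of $\LB_n\to\Sym_n$.

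Braid groups have finite-dimensional representations attached to every simple Lie algebra, and they are linear \cite{Big,Kra}.
Much less is available for loop braid groups.
The Burau representation extends to $\LB_n$ \cite{Ver,PS}, and further examples come from finite gauge theories \cite{BFM} and from braided vector spaces \cite{KMRW,MRT}.
The Burau representation led Damiani, Martin and Rowell to the loop Hecke algebra \cite{DMR}.
Janssens, Lacabanne, Schelstraete and Vaz \cite{JLSV} identified this algebra with a centralizer algebra of half of quantum $\mathfrak{gl}_{1|1}$, and asked whether a more general theory produces further representations.
Behind this search lies the open problem of whether $\LB_n$ is linear for $n\geq3$; see \cite[Problem 15.9]{Kou} and \cite{Bar}.

The following notion separates new representations from those that are easy to come by.

\begin{defn}\label{defn:elementary}
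The \emph{Brunnian subgroup} $\Brun_n\subset F_n$ consists of the words that become trivial whenever one of the generators is set equal to $1$.
A finite-dimensional representation of $\LB_n$ or $\PLB_n$ is \emph{elementary} if the image of $\Brun_n$ is virtually solvable.
\end{defn}

The Burau representation is elementary.
So are the modules over the generic loop Hecke algebra, the representations with finite image, and the representations obtained by forgetting a strand.
The property is inherited by tensor products, duals, subquotients and extensions (Proposition~\ref{prop:elementary}).
On the other hand, $\Brun_n$ is a non-abelian free group, so a faithful representation is never elementary.
To our knowledge, no non-elementary representation was known for any $n\geq4$.

In this paper we construct non-elementary representations for $n=4$ and $n=5$, and we determine their images.
They come from the exceptional Lie algebras $\fe_7$ and $\fe_8$.
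They are not faithful, and we do not settle the linearity problem.

\subsection{Representations in $E_8$ and $E_7$}

Let $G$ be the complex simple algebraic group of type $E_8$ and $\fg$ its Lie algebra.

\begin{maintheorem}[Theorems~\ref{thm:construction} and \ref{thm:density}]\label{main:E8}
There is an explicit family of homomorphisms $\Psi_t\colon\LB_5\to G$, depending polynomially on $t\in\bC$, with the following properties for $s,t\neq0$.
\begin{enumerate}
\item The group $\Psi_t(F_5)$ is Zariski dense in $G$. Hence $\fg$ is an irreducible representation of $\LB_5$ of dimension $248$, and it stays irreducible on $F_5$.
\item Any four of $\Psi_t(x_1),\dots,\Psi_t(x_5)$ generate a unipotent group.
\item The representations on $\fg$ given by $\Psi_s$ and $\Psi_t$ are isomorphic if and only if $s^5=t^5$. The same holds for their restrictions to $F_5$.
\end{enumerate}
\end{maintheorem}

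The formula is short.
The Lie algebra $\fg$ has a $\bZ/5$-grading whose part of degree one is $V\otimes\Lambda^2U$, with $\dim V=\dim U=5$.
The Cremona--Richmond configuration consists of fifteen lines in $\mathbb P(U)$, indexed by the pairs in $\{0,\dots,5\}$.
Let $b_{ij}\in\Lambda^2U$ be their suitably normalized Pl\"ucker vectors, and let $e_1,\dots,e_5$ be a basis of $V$.
The loop braid $\chi_{ij}$ that conjugates $x_i$ by $x_j$ is sent to
\[
\Psi_t(\chi_{ij})=\exp(t\,e_j\otimes b_{ij}).
\]
It was known that $\fe_8$ can be generated by five root elements \cite{CSUW}.
What is special about our five generators is that every loop braid moves them to a simultaneously conjugate tuple.

Merging two strands gives a second family.

\begin{maintheorem}[Theorem~\ref{thm:E7}]\label{main:E7}
There is a family of homomorphisms $\Phi_t$ from $\PLB_4$ to a subgroup of $G$ of type $E_7$, such that for $t\neq0$ the group $\Phi_t(F_4)$ is Zariski dense in this subgroup.
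Any three of $\Phi_t(x_1),\dots,\Phi_t(x_4)$ generate a unipotent group.
\end{maintheorem}

\begin{maincorollary}[Proposition~\ref{prop:brunnian}]\label{main:nonelementary}
The groups $\LB_4$ and $\LB_5$ have non-elementary complex representations.
\end{maincorollary}

Formanek and Procesi \cite{FP} proved that $\Aut(F_n)$ is not linear for $n\geq3$, by showing that the inner automorphisms coming from a proper free factor always have virtually solvable image; see \cite{AG} for a recent strengthening.
One could hope to treat $\LB_n$ in the same way, with $\Brun_n$ in place of the free factor.
Corollary~\ref{main:nonelementary} shows that this cannot work for $n=4$ or $n=5$.

\subsection{The image, and some consequences}

The groups above are defined and split over $\bQ$.

\begin{maintheorem}[Theorem~\ref{thm:arithmetic}]\label{main:arithmetic}
There is an integer $N\geq1$ such that for all non-zero $t\in N\bZ$, the groups $\Psi_t(F_5)$ and $\Phi_t(F_4)$ have finite index in $E_8(\bZ)$ and $E_7(\bZ)$, respectively.
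\end{maintheorem}

A quotient of a group is \emph{characteristic} if its kernel is invariant under all automorphisms.
Infinitely many characteristic finite simple quotients exist for surface groups, by Funar and Lochak \cite{FL}, and for $F_2$, by Chen, Lubotzky and Tiep \cite{CLT}.
The ``baby Wiegold conjecture'' predicts that $F_n$ has none when $n\geq3$; see \cite{BW} for recent progress.
We follow the strategy of \cite{FL,CLT}, which is to reduce a representation modulo primes, and find that the analogue of this conjecture fails for free products of five finite cyclic groups.

\begin{maintheorem}[Theorem~\ref{thm:finite}]\label{main:finite}
Let $p$ be a sufficiently large prime.
\begin{enumerate}
\item There is an epimorphism $F_5\to E_8(p)$ whose kernel is invariant under $\LB_5$.
\item For infinitely many powers $q$ of $p$, the simple group $E_8(q)$ is a characteristic quotient of the free product $(\bZ/p)^{*5}$.
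\end{enumerate}
\end{maintheorem}

Our last result concerns classical braids.
View $F_5$ as the fundamental group of a sphere with six punctures.
For $\SL_2(\bC)$, a Zariski dense representation of a punctured sphere group with finite mapping class group orbit is either pulled back from a fixed curve or of geometric origin.
This dichotomy, due to Corlette--Simpson and Loray--Pereira--Touzet, underlies the classification by Lam, Landesman and Litt \cite{LLL}.
Our family falls on neither side.

\begin{maintheorem}[Theorem~\ref{thm:orbits}]\label{main:orbits}
For $t\neq0$, the restriction $\Psi_t|_{F_5}$ has unipotent monodromy around all six punctures, and its conjugacy class is fixed by the pure mapping class group.
It is not of pullback type, and for transcendental $t$ it is not of geometric origin.
\end{maintheorem}

\subsection{Further questions}

\subsubsection{More strands}
Both ingredients of our construction are sporadic.
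The homomorphism $\Psi_t$ has a companion for $\LB_6$ (Remark~\ref{rem:six}), but that one is trivial on $F_6$.

\begin{mainquestion}
Does $\LB_n$ have a non-elementary representation for some $n\geq6$?
\end{mainquestion}

If there is none for a given $n$, then $\LB_m$ is not linear for any $m\geq n$.

\subsubsection{Schur--Weyl duality}
In \cite{JLSV}, loop braids act as intertwiners for a half quantum group. We know of no such description here.

\begin{mainquestion}
Does $\Psi_t$ occur in a multiplicity space for some Hopf algebra or tensor category?
\end{mainquestion}

\section{Background on loop braids and on $\fe_8$}\label{sec:background}

\subsection{McCool's presentation}
For $1\leq i\neq j\leq n$, let $\chi_{ij}\in\Aut(F_n)$ send $x_i$ to $x_jx_ix_j^{-1}$ and fix the other generators.
McCool \cite{McC} proved that $\PLB_n$ is generated by the $\chi_{ij}$, with defining relations
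\begin{equation}\label{eq:mccool}
[\chi_{ij},\chi_{kj}]=1,\qquad[\chi_{ij},\chi_{kl}]=1,\qquad[\chi_{ij}\chi_{kj},\chi_{ik}]=1,
\end{equation}
where different letters denote different indices.
We have $\LB_n=\PLB_n\rtimes\Sym_n$, with $\pi\chi_{ij}\pi^{-1}=\chi_{\pi(i)\pi(j)}$.
We identify $w\in F_n$ with the automorphism $x\mapsto wxw^{-1}$, so that $x_j=\prod_{i\neq j}\chi_{ij}$.
The braid group is generated by the elements $\sigma_i=\chi_{i+1,i}\,\rho_i$, where $\rho_i$ is the transposition $(i\;\,i+1)$. Thus $\sigma_1^2=\chi_{21}\chi_{12}$.

The last relation in \eqref{eq:mccool} becomes automatic once we add an index $0$.

\begin{lem}\label{lem:criterion}
Let $H$ be a complex algebraic group, and let $Z_{ij}$, for $0\leq i\leq n$, $1\leq j\leq n$ and $i\neq j$, be elements of its Lie algebra. Suppose that
\begin{equation}\label{eq:axioms}
[Z_{ij},Z_{kj}]=0,\qquad[Z_{ij},Z_{kl}]=0,\qquad\sum_{i\neq j}Z_{ij}=0,
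\end{equation}
where different letters denote different indices. Then
\begin{equation}\label{eq:threeterm}
[Z_{ij}+Z_{kj},Z_{ik}]=0.
\end{equation}
For each $t\in\bC$, the assignment $\chi_{ij}\mapsto\exp(tZ_{ij})$ defines a homomorphism $\PLB_n\to H$, which sends $x_j$ to $\exp(-tZ_{0j})$.
\end{lem}

\begin{proof}
We have $Z_{ij}+Z_{kj}=-\sum_{l\notin\{i,j,k\}}Z_{lj}$, and each term on the right commutes with $Z_{ik}$.
This is \eqref{eq:threeterm}.
The remaining assertions follow by exponentiating commuting elements.
\end{proof}

\subsection{The $\bZ/5$-grading of $\fe_8$}
Let $V$ and $U$ be complex vector spaces of dimension five.
The root subsystem $A_4+A_4$ of $E_8$ gives a homomorphism $\SL(V)\times\SL(U)\to G$ with finite kernel, and a grading $\fg=\bigoplus_{k\in\bZ/5}\fg_k$ with
\begin{gather*}
\fg_0=\fsl(V)\oplus\fsl(U),\qquad\fg_1=V\otimes\Lambda^2U,\qquad\fg_2=\Lambda^2V\otimes\Lambda^4U,
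\end{gather*}
and $\fg_{-k}$ dual to $\fg_k$; see for instance \cite{CDG}.
The $\fg_0$-modules $\fg_{\pm1}$ and $\fg_{\pm2}$ are irreducible, and the bracket on $\fg_1$ is
\begin{equation}\label{eq:bracket}
[v\otimes b,\,v'\otimes b']=(v\wedge v')\otimes(b\wedge b').
\end{equation}
Rational structures on $V$ and $U$ give the split rational form of $\fg$.
The group $G$ has trivial center.
We let $B$ be the invariant bilinear form on $\fg$ that restricts to the trace form on $\fsl(V)$ and on $\fsl(U)$.

A \emph{root element} is an element that is a root vector for some maximal torus.
If $v\neq0$ and $b\neq0$ is decomposable, then $v\otimes b$ is a root element, as one sees by choosing adapted bases of $V$ and $U$.

\section{Construction from the Cremona--Richmond configuration}\label{sec:construction}

In this section we define $\Psi_t$ and prove part (2) of Theorem~\ref{main:E8}.

\subsection{Fifteen bivectors}
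Let $\Sym_6$ permute the set $\{0,\dots,5\}$ and variables $y_0,\dots,y_5$, and let $\Sym_5$ be the stabilizer of $0$.
Write $[ab]=y_a-y_b$.
From now on, $U$ is the span of the polynomials $[ab][cd][ef]$ with $\{a,\dots,f\}=\{0,\dots,5\}$, with its evident rational structure.

This is the Specht module of shape $(3,3)$, and we need the following standard facts about it \cite{Jam}.
It has dimension five.
Its restriction to $\Sym_5$ is the Specht module of shape $(3,2)$, which remains irreducible on $\Alt_5$ because $(3,2)$ is not self-conjugate.
A transposition has trace $1$ on $U$.
Consequently, the $(-1)$-eigenspace $\ell_{ij}$ of the transposition $(i\,j)$ is a plane, and $\Sym_6$ acts on $U$ with determinant one.

Let $\{a,b,c,d\}$ be the complement of $\{i,j\}$. The plane $\ell_{ij}$ is spanned by
\[
u_1=[ij][ab][cd],\qquad u_2=[ij][ac][db],\qquad u_3=[ij][ad][bc],
\]
whose sum is zero.
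The fifteen lines $\mathbb P(\ell_{ij})$ form the classical Cremona--Richmond configuration \cite{Dol}.
The transposition $(c\,d)$ sends $u_1\wedge u_2$ to $u_1\wedge u_3=-u_1\wedge u_2$.
So the permutations of $\{a,b,c,d\}$ act on $\Lambda^2\ell_{ij}$ by their sign, while $(i\,j)$ acts trivially.
We may therefore define $b_{ij}\in\Lambda^2\ell_{ij}$ by
\begin{equation}\label{eq:defb}
b_{01}=[01][23][45]\wedge[01][24][53],\qquad b_{\pi(0)\pi(1)}=\sgn(\pi)\,\pi b_{01}\quad(\pi\in\Sym_6).
\end{equation}
These satisfy $b_{ji}=-b_{ij}$ and $\pi b_{ij}=\sgn(\pi)\,b_{\pi(i)\pi(j)}$.

\begin{lem}\label{lem:bivectors}
For distinct indices $i,j,k,l$ we have
\[
b_{ij}\wedge b_{kl}=0,\qquad b_{ij}\wedge b_{kj}\neq0,\qquad\sum_{i\neq j}b_{ij}=0.
\]
\end{lem}

\begin{proof}
The planes $\ell_{ij}$ and $\ell_{kl}$ share the vector $[ij][kl][mn]$, where $m,n$ are the remaining indices. This gives the first relation.
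A vector of $\ell_{ij}\cap\ell_{kj}$ is a polynomial divisible by $[ij][kj]$. It has degree at most one in $y_j$, so it is zero. This gives the second.
Finally, the sum is fixed by the copy of $\Alt_5$ stabilizing $j$, so it defines a skew-symmetric intertwiner $U^*\to U$ of irreducible $\Alt_5$-modules.
Since $\dim U$ is odd this map is not invertible, and hence it is zero.
\end{proof}

\subsection{The homomorphisms}
Let $V=\bC^5$, with basis $e_1,\dots,e_5$, and let $\Sym_5$ act by $\pi e_j=\sgn(\pi)\,e_{\pi(j)}$.
This action has determinant one, so we obtain a homomorphism $\Sym_5\to\SL(V)\times\SL(U)\to G$.
For $0\leq i\leq5$, $1\leq j\leq5$ and $i\neq j$, define root elements
\[
X_{ij}=e_j\otimes b_{ij},\qquad X_j=-X_{0j}=e_j\otimes b_{j0}.
\]

\begin{thm}\label{thm:construction}
For each $t\in\bC$, the homomorphism $\Sym_5\to G$ extends to a homomorphism $\Psi_t\colon\LB_5\to G$ with
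\[
\Psi_t(\chi_{ij})=\exp(tX_{ij}),\qquad\Psi_t(x_j)=\exp(tX_j).
\]
For each $k$, the elements $\Psi_t(\chi_{ij})$ with $j\neq k$ generate a unipotent group, which contains $\Psi_t(x_j)$ for all $j\neq k$.
\end{thm}

\begin{proof}
By \eqref{eq:bracket} we have $[X_{ij},X_{kj}]=0$, because $e_j\wedge e_j=0$.
The other two conditions in \eqref{eq:axioms} follow from Lemma~\ref{lem:bivectors}.
So Lemma~\ref{lem:criterion} defines $\Psi_t$ on $\PLB_5$.
The signs in the actions on $V$ and on the $b_{ij}$ cancel, so $\pi X_{ij}=X_{\pi(i)\pi(j)}$ for $\pi\in\Sym_5$.
Hence $\Psi_t$ extends to the semidirect product.

Consider the cocharacter of $\SL(V)$ with weight $-4$ on $e_k$ and weight $1$ on the other basis vectors.
It has weight $1$ on $\bigoplus_{j\neq k}e_j\otimes\Lambda^2U$.
This subspace therefore lies in the nilradical of a parabolic subalgebra of $\fg$, which proves the last assertion.
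\end{proof}

Since $b_{12}\wedge b_{12}=0$, the elements $X_{12}$ and $X_{21}$ commute, and
\begin{equation}\label{eq:twist}
\Psi_t(\sigma_1^2)=\exp\big(t\,(e_2-e_1)\otimes b_{12}\big).
\end{equation}

\begin{rem}\label{rem:six}
Label six strands by $0,\dots,5$.
For any vectors $v_0,\dots,v_5\in V$, the same proof shows that $\chi_{ij}\mapsto\exp(v_j\otimes b_{ij})$ defines a homomorphism $\PLB_6\to G$, trivial on $F_6$.
If the $v_j$ span $V$ and sum to zero, it extends to $\LB_6$ by letting $\pi v_j=\sgn(\pi)\,v_{\pi(j)}$.
\end{rem}

\section{Zariski density}\label{sec:density}

We now complete the proof of Theorem~\ref{main:E8}.

\begin{thm}\label{thm:density}
The elements $X_1,\dots,X_5$ generate the Lie algebra $\fg$, and assertions (1) and (3) of Theorem~\ref{main:E8} hold.
\end{thm}

The proof avoids computing long brackets.
We show that the $X_j$ generate $\fg$ together with their Hermitian adjoints, and then that the adjoints are not needed.

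\subsection{Adjoints}
Fix Hermitian inner products on $V$ and $U$, linear in the first variable, and give $\Lambda^2U$ the induced one.
Choose a maximal compact subgroup of $G$ containing the image of $\mathrm{SU}(V)\times\mathrm{SU}(U)$.
Let $x\mapsto x^*$ be the antilinear involution of $\fg$ equal to $-1$ on its Lie algebra.
Then $\langle x,y\rangle=B(x,y^*)$ is an inner product on $\fg$, for which $\ad(x^*)$ is the adjoint of $\ad(x)$.
The involution exchanges $\fg_k$ and $\fg_{-k}$, as these are eigenspaces of a central element of $\mathrm{SU}(V)$.
By Schur's lemma, the inner product on $\fg_1$ is $c$ times the tensor product one, for some $c>0$.

For $v,w\in V$, write $vw^\dagger$ for the operator $x\mapsto\langle x,w\rangle v$.
For $b,b'\in\Lambda^2U$, define $m(b,b')\in\End(U)$ by
\[
\tr\big(A\,m(b,b')\big)=\langle Ab,b'\rangle\qquad\text{for all }A\in\mathfrak{gl}(U).
\]
If $b$ is a decomposable unit vector, then $m(b,b)$ is the orthogonal projection onto its plane.
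For $A\in\fg_0$ and $x,y\in\fg_1$ we have $B(A,[x,y^*])=\langle[A,x],y\rangle$. Hence
\begin{equation}\label{eq:adjointbracket}
[v\otimes b,(w\otimes b')^*]=c\,\Big(\langle b,b'\rangle\,(vw^\dagger)_0,\ \langle v,w\rangle\,m(b,b')_0\Big)\in\fsl(V)\oplus\fsl(U),
\end{equation}
where the subscript $0$ denotes the traceless part.

The next lemma is the standard link between zeros of moment maps and semisimplicity \cite{KN,Kin}.

\begin{lem}\label{lem:moment}
\leavevmode
\begin{enumerate}
\item Let $A_1,\dots,A_r$ be operators on a finite-dimensional Hermitian space, with $\sum_i[A_i,A_i^\dagger]=0$. Then a subspace invariant under all the $A_i$ is invariant under all the $A_i^\dagger$.
\item Let $Z_1,\dots,Z_r\in\fg$ satisfy $\sum_i[Z_i,Z_i^*]=0$. If the $Z_i$ and the $Z_i^*$ together generate a simple Lie algebra, then the $Z_i$ alone generate it.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the subspace, so that $A_i\Pi=\Pi A_i\Pi$. With the Hilbert--Schmidt norm,
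\[
0=\sum_i\tr\big(\Pi[A_i,A_i^\dagger]\big)=\sum_i\big(\|\Pi A_i\|^2-\|\Pi A_i\Pi\|^2\big)=\sum_i\|\Pi A_i(1-\Pi)\|^2.
\]
So each $A_i$ commutes with $\Pi$, which proves (1).
For (2), apply (1) to the operators $\ad(Z_i)$ and to the subalgebra generated by the $Z_i$.
This subalgebra is normalized by the $Z_i^*$, so it is a non-zero ideal of the simple algebra.
\end{proof}

\begin{lem}\label{lem:small}
Let $W$ have dimension $3$ or $5$, and let $\mathfrak l\subset\fsl(W)$ be a subalgebra acting irreducibly.
If some element of $\mathfrak l$ has a spectrum that is not invariant under $\lambda\mapsto-\lambda$, then $\mathfrak l=\fsl(W)$.
\end{lem}

\begin{proof}
The algebra $\mathfrak l$ is semisimple, and it is simple because $\dim W$ is prime.
Apart from $\fsl(W)$, the only possibilities are $\fsl_2$ and, when $\dim W=5$, the algebra $\mathfrak{so}_5$.
For these, $W$ is self-dual.
\end{proof}

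\subsection{Proof of the density theorem}
From now on $U$ carries the $\Sym_6$-invariant inner product for which the $b_{ij}$ are unit vectors.
The numbers $\langle b_{i0},b_{j0}\rangle$ for $i\neq j$ are all equal, by $\Sym_5$-symmetry.
Since $\sum_jb_{j0}=0$, we get
\begin{equation}\label{eq:quarter}
\langle b_{i0},b_{j0}\rangle=-\tfrac14\qquad(i\neq j).
\end{equation}
The projection $P_j=m(b_{j0},b_{j0})$ onto $\ell_{0j}$ equals $\frac12\big(1-(0\,j)\big)$.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Declare $e_1,\dots,e_5$ orthonormal and put $E_{ij}=e_ie_j^\dagger$. By \eqref{eq:adjointbracket} and \eqref{eq:quarter},
\begin{equation}\label{eq:XXstar}
[X_i,X_j^*]=-\tfrac c4\,(E_{ij},0)\quad(i\neq j),\qquad[X_j,X_j^*]=c\,\big(E_{jj}-\tfrac15,\ P_j-\tfrac25\big).
\end{equation}

\medbreak\noindent\textbf{Step 1.}
The operator $\sum_jP_j$ commutes with $\Sym_5$, so it is a scalar.
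By \eqref{eq:XXstar}, it follows that $\sum_j[X_j,X_j^*]=0$.

\medbreak\noindent\textbf{Step 2.}
We claim that the elements \eqref{eq:XXstar} generate $\fg_0$.
The $E_{ij}$ with $i\neq j$ generate $\fsl(V)$, so we also obtain the elements $P_j-\frac25$ of $\fsl(U)$.
These act irreducibly on $U$, because the transpositions $(0\,j)$ generate $\Sym_6$.
Their eigenvalues are $\frac35$ and $-\frac25$, so they generate $\fsl(U)$ by Lemma~\ref{lem:small}.

\medbreak\noindent\textbf{Step 3.}
The algebra generated by the $X_j$ and the $X_j^*$ thus contains $\fg_0$.
It then contains the irreducible modules $\fg_{\pm1}$, and $\fg_{\pm2}=[\fg_{\pm1},\fg_{\pm1}]$.
So it is $\fg$, and by Step 1 and Lemma~\ref{lem:moment} the $X_j$ generate $\fg$.
For $t\neq0$, the Zariski closure of the cyclic group generated by the unipotent element $\exp(tX_j)$ is $\exp(\bC X_j)$.
Hence $\Psi_t(F_5)$ is Zariski dense.

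\medbreak\noindent\textbf{Step 4.}
Put $\lambda=s/t$.
If $\lambda^5=1$, then $\lambda\id_V\in\SL(V)$ conjugates $\Psi_t$ to $\Psi_s$.
Conversely, suppose that the two representations of $F_5$ on $\fg$ are isomorphic.
An intertwiner conjugates each $\ad(X_j)$ to $\lambda\ad(X_j)$, so it induces an automorphism $g$ of $\fg$ with $gX_j=\lambda X_j$.
As $\fg$ has a basis of iterated brackets of the $X_j$, the determinant of $g$ is a positive power of $\lambda$.
As $g$ preserves the Killing form, $|\lambda|=1$.

Apply Lemma~\ref{lem:moment}(1) to the operators $\ad(X_j)\oplus\ad(\lambda X_j)$ and to the graph of $g$.
This gives $gX_j^*=\bar\lambda X_j^*$.
So $g$ fixes the elements \eqref{eq:XXstar}, and by Step 2 it is the identity on $\fg_0$.
It therefore acts by $\lambda$ on $\fg_1$.
Since $\fg$ is not nilpotent, some bracket of five elements of $\fg_1$ is non-zero. This bracket lies in $\fg_0$, so $\lambda^5=1$.
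\end{proof}

\section{Four strands and $E_7$}\label{sec:E7}

In this section we merge the strands $4$ and $5$ and prove Theorem~\ref{main:E7}.

\subsection{Merging two strands}
Put $e_\pm=\frac12(e_5\pm e_4)$ and $V'=\langle e_1,e_2,e_3,e_+\rangle$.
Let $U_\pm$ be the $(\pm1)$-eigenspaces of $(4\,5)$, so that $U_-=\ell_{45}$ and $\dim U_+=3$.
Consider the root element
\[
T=X_{45}+X_{54}=2e_-\otimes b_{45}.
\]
It is a root vector for any maximal torus that is diagonal in bases adapted to $V'\oplus\bC e_-$ and $U_-\oplus U_+$.
Its coroot is $h=(Q-\frac15,\,Q'-\frac25)$, where $Q$ and $Q'$ are the projections onto $\bC e_-$ and $U_-$ in these decompositions.
The common centralizer of $T$ and $h$ is the centralizer of the corresponding $\fsl_2$.
It is a split simple Lie algebra $\fe_7$, and we write $E_7\subset G$ for the associated group.
The zero weight space of $h$ in $\fg_1$ is
\begin{equation}\label{eq:weightzero}
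V'\otimes(U_-\wedge U_+)\ \oplus\ e_-\otimes\Lambda^2U_+.
\end{equation}

Set $I_a=\{a\}$ for $0\leq a\leq3$ and $I_4=\{4,5\}$. For $b\geq1$ and $a\neq b$, define
\[
Y_{ab}=\sum_{i\in I_a,\ j\in I_b}X_{ij}.
\]

\begin{lem}\label{lem:merge}
Each $Y_{ab}$ lies in $\fe_7\oplus\bC T$. The projections $\overline Y_{ab}\in\fe_7$ satisfy \eqref{eq:axioms} with $n=4$.
\end{lem}

\begin{proof}
Let $a,b\leq3$.
The element $Y_{ab}$ commutes with $T$ by \eqref{eq:axioms}, and $Y_{4b}$ does so by \eqref{eq:threeterm}.
The same relations give
\[
[Y_{a4},T]=[X_{a4},X_{45}]+[X_{a5},X_{54}]=-[X_{a4},X_{a5}]-[X_{a5},X_{a4}]=0.
\]
All the $Y$'s are fixed by $(4\,5)\in\Sym_5$, which acts by $-1$ on $V'$ and by $+1$ on $e_-$.
So they lie in the sum of \eqref{eq:weightzero} and $e_-\otimes\Lambda^2U_-=\bC T$.
This proves the first assertion.

The $Y$'s inherit the two commutation relations in \eqref{eq:axioms} from the $X_{ij}$.
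The sum $\sum_{a\neq b}Y_{ab}$ is $0$ for $b\leq3$ and $-T$ for $b=4$.
It remains to apply the Lie algebra homomorphism $\fe_7\oplus\bC T\to\fe_7$.
\end{proof}

Lemma~\ref{lem:criterion} now gives homomorphisms $\Phi_t\colon\PLB_4\to E_7$ with $\Phi_t(x_a)=\exp(tY_a)$, where $Y_a=-\overline Y_{0a}$.
We have $\overline Y_{ab}=X_{ab}$ for $a,b\leq3$. In particular $Y_j=X_j$ for $j\leq3$, while
\[
Y_4=e_+\otimes\gamma+e_-\otimes\beta,
\]
where $\gamma=b_{40}+b_{50}$ and $\beta$ is the component of $b_{50}-b_{40}$ in $\Lambda^2U_+$.

\subsection{Density in $E_7$}

\begin{thm}\label{thm:E7}
For $t\neq0$, the group $\Phi_t(F_4)$ is Zariski dense in $E_7$.
Any three of the elements $\Phi_t(x_a)$ generate a unipotent group.
\end{thm}

\begin{proof}
Any three of the $Y_a$ lie in $\bigoplus_{j\neq k}e_j\otimes\Lambda^2U$ for some $k$, so the second assertion follows as in Theorem~\ref{thm:construction}.
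For the first, we show that the $Y_a$ generate $\fe_7$.

\medbreak\noindent\textbf{Step 1.}
We describe the bivectors involved.
Let $p_1,p_2,p_3\in U_-$ be the unit vectors obtained by normalizing $[45][01][23]$, $[45][02][31]$ and $[45][03][12]$.
They sum to zero, and $\pi p_j=\sgn(\pi)\,p_{\pi(j)}$ for $\pi\in\Sym_3$. Hence $\langle p_i,p_j\rangle=-\frac12$ for $i\neq j$.
For $j\leq3$, the transposition $(4\,5)$ preserves $\ell_{0j}$ and has determinant $-1$ on it.
So $b_{j0}=p_j\wedge q_j$ for a unique unit vector $q_j\in U_+$, and $\Sym_3$ permutes the $q_j$.
By \eqref{eq:quarter}, $\langle q_i,q_j\rangle=\frac12$ for $i\neq j$.

Thus the $q_j$ form a basis of $U_+$.
Their average $q_0$ is the orthogonal projection of each $q_j$ onto $\bC q_0$, and $\|q_0\|^2=\frac23$.
Let $U'$ be the orthogonal complement of $q_0$ in $U_+$. Then
\begin{equation}\label{eq:three}
U=U_-\oplus U'\oplus\bC q_0
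\end{equation}
is a decomposition into pairwise non-isomorphic irreducible modules for $\Sym_3\times\langle(4\,5)\rangle$.

We have $\gamma=-\sum_{j\leq3}p_j\wedge(q_j-q_0)\in U_-\wedge U'$, and $\langle b_{j0},\gamma\rangle=-\frac12$ for $j\leq3$.
The bivector $b_{50}-b_{40}$ lies in $\Lambda^2U_-\oplus\Lambda^2U_+$ and is not decomposable, by Lemma~\ref{lem:bivectors}. So $\beta\neq0$.
Since $\Sym_3$ acts on $\beta$ by the sign character, $\beta$ spans $\Lambda^2U'$.

\medbreak\noindent\textbf{Step 2.}
Give $V$ the inner product for which $e_1,e_2,e_3$, $f_4=\|\gamma\|e_+$ and $f_5=\|\beta\|e_-$ are orthonormal, and choose the involution $*$ accordingly.
Then $[T,T^*]$ is a multiple of $h$ by \eqref{eq:adjointbracket}, so $\fe_7$ is stable under $*$.
We have $Y_4=f_4\otimes\hat\gamma+f_5\otimes\hat\beta$ with $\hat\gamma,\hat\beta$ orthogonal unit vectors. Therefore
\[
\sum_{a=1}^4[Y_a,Y_a^*]=c\,(0,M_0),\qquad\text{where }M=P_1+P_2+P_3+m(\hat\gamma,\hat\gamma)+m(\hat\beta,\hat\beta).
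\]
The operator $M$ commutes with $\Sym_3\times\langle(4\,5)\rangle$, so it is scalar on each summand of \eqref{eq:three}.
Its trace is $3+1=4$ on $U_-$, and $3\cdot\frac23=2$ on $\bC q_0$. Its total trace is $10$, which leaves $4$ on $U'$.
Hence $M=2\id_U$, and $\sum_a[Y_a,Y_a^*]=0$.

\medbreak\noindent\textbf{Step 3.}
Let $\fb\subset\fe_7$ be generated by the $Y_a$ and the $Y_a^*$.
For distinct $i,j\leq3$, the brackets $[Y_i,Y_j^*]$ and $[Y_j,Y_4^*]$ are non-zero multiples of $e_ie_j^\dagger$ and $e_jf_4^\dagger$.
So $\fb$ contains $\fsl(V')$.

Modulo $\fsl(V')$, the $\fsl(V)$-components of the three elements $[Y_j,Y_j^*]$, $j\leq3$, coincide.
Hence $\fb$ contains the derived algebra of the Lie algebra generated by the operators $P_j=p_jp_j^\dagger+q_jq_j^\dagger$, $j\leq3$.
The projections $p_jp_j^\dagger$ act irreducibly on $U_-$ and the $q_jq_j^\dagger$ act irreducibly on $U_+$, since in each case the vectors span and no two are orthogonal.
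So this derived algebra projects onto $\fsl(U_-)$ and, by Lemma~\ref{lem:small}, onto $\fsl(U_+)$.
These simple algebras are not isomorphic, so it is their direct sum.

\medbreak\noindent\textbf{Step 4.}
Thus $\fb$ contains $\fsl(V')\oplus\fsl(U_-)\oplus\fsl(U_+)$.
It also contains the irreducible module $V'\otimes(U_-\wedge U_+)$ generated by $Y_1$, and its image under $*$.
The lowest weight of this module is joined to one end of each of the Dynkin diagrams $A_3$, $A_1$ and $A_2$, which yields the diagram $E_7$.
Hence $\fb=\fe_7$. By Step 2 and Lemma~\ref{lem:moment}, the $Y_a$ generate $\fe_7$.
\end{proof}

\section{Arithmeticity}\label{sec:arithmetic}

Let $E_8(\bZ)\subset G(\bQ)$ be the stabilizer of a Chevalley lattice in $\fg$, and let $E_7(\bZ)=E_7\cap E_8(\bZ)$.
This section proves Theorem~\ref{main:arithmetic}.

\begin{thm}\label{thm:arithmetic}
There is $N\geq1$ such that for all non-zero $t\in N\bZ$, the groups $\Psi_t(\PLB_5)$ and $\Psi_t(F_5)$ have finite index in $E_8(\bZ)$, and the groups $\Phi_t(\PLB_4)$ and $\Phi_t(F_4)$ have finite index in $E_7(\bZ)$.
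\end{thm}

We use a special case of a criterion of Venkataramana \cite{Ven}, and include a proof.
It rests on a theorem of Tits \cite{Tit}: in a simply connected simple Chevalley group of rank at least two, and for any $m\geq1$, the root subgroups $x_\alpha(m\bZ)$ generate a subgroup of finite index in the group of integer points.

\begin{prop}\label{prop:criterion}
Let $H$ be a split simply connected $\bQ$-group of type $E_7$ or $E_8$, with Lie algebra $\fh$, and let $\Gamma\subset H(\bQ)$ be Zariski dense.
Suppose that $\Gamma$ contains $\exp(a)$ and $\exp(b)$, where $a,b\in\fh_\bQ$ are root vectors for a common maximal torus, whose roots $\theta,\theta'$ differ by a root.
Then $\Gamma$ contains an arithmetic subgroup of $H$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the set of nilpotent $y\in\fh_\bQ$ such that $\exp(my)\in\Gamma$ for some integer $m\geq1$.
It is stable under $\Gamma$ and under rational scalars.
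The elements $a$ and $b$ commute, so $\Lambda$ contains $\bQ a+\bQ b$.
All non-zero elements of this plane are root elements, being conjugate to $a$ under the $\SL_2$ of the root $\theta-\theta'$.

Let $B$ be a non-zero invariant form on $\fh$.
For a root element $y$, the bracket $[y,[y,z]]$ is a constant multiple of $B(y,z)\,y$.
So if $y,y'$ are root elements with $B(y,y')=0$, they both commute with $[y,y']$, and the commutator of $\exp(y)$ and $\exp(y')$ is $\exp[y,y']$. Therefore
\begin{equation}\label{eq:closure}
y,y'\in\Lambda\text{ root elements},\quad B(y,y')=0\quad\Longrightarrow\quad[y,y']\in\Lambda.
\end{equation}

\medbreak\noindent\textbf{Step 1.}
Let $\fh=\bigoplus_{k=-2}^2\fh(k)$ be the grading by the coroot of $\theta$, so that $\fh(2)=\bC a$.
The stabilizer $P$ of $\bC a$ is a parabolic $\bQ$-subgroup with nilradical $\fn=\fh(1)\oplus\fh(2)$.
The derived group of its Levi factor has type $D_6$ or $E_7$. It centralizes $a$ and acts irreducibly on $\fh(1)$, which has dimension $32$ or $56$.
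We claim that $\fn_\bQ\subset\Lambda$.

For $g\in H$, put
\[
y_g=B(a,ga)\,gb-B(a,gb)\,ga.
\]
Then $B(a,y_g)=0$, so $y_g$ has no component in $\fh(-2)$, and $[a,y_g]\in\fn$.
For $g\in\Gamma$ we have $[a,y_g]\in\Lambda$, by \eqref{eq:closure}.
By Zariski density, these elements span the same subspace of $\fn$ as the $[a,y_g]$ with $g\in H$.
That subspace is stable under the centralizer of $a$.

The Weyl group contains $-1$, so for some $g$ the elements $ga$ and $gb$ are root vectors for $-\theta$ and $-\theta'$.
Then $[a,y_g]$ is a root vector for $\theta-\theta'$, and lies in $\fh(1)$.
By irreducibility, $\Lambda\cap\fn$ spans $\fn/\bC a$.
Finally $[\fn_\bQ,\fn_\bQ]=\bQ a$ is central in $\fn$ and contained in $\Lambda$, so $\Lambda\cap\fn$ is closed under addition. The claim follows.

\medbreak\noindent\textbf{Step 2.}
By density, there is $g\in\Gamma$ such that $gPg^{-1}$ is opposite to $P$.
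The intersection of these two parabolic subgroups contains a split maximal torus.
For this torus, Step 1 shows that $\Lambda$ contains the rational root vectors of all roots that are not orthogonal to the root of $a$.

Let $\alpha$ be one of the remaining roots.
Its $\fsl_2$ acts non-trivially on $\fn/\bC a$, so there is a root $\beta$ occurring there with $(\alpha,\beta)=1$.
Applying \eqref{eq:closure} to the roots $\beta$ and $\alpha-\beta$ shows that $\Lambda$ contains the rational root vectors of $\alpha$.
Tits's theorem now concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}]
The images of the $\chi_{ij}^{\pm1}$ are matrices whose entries are rational polynomials in $t$, and which equal the identity at $t=0$.
So they are integral for all $t$ divisible by a suitable $N$.

Under both $\Psi_t$ and $\Phi_t$, the elements $\chi_{12}$ and $\chi_{21}$ go to the exponentials of $te_2\otimes b_{12}$ and $-te_1\otimes b_{12}$.
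Choose the basis $e_1,e_2,e_3,e_+,e_-$ of $V$, and a basis of $U$ diagonalizing $(1\,2)$ and $(4\,5)$.
For the corresponding torus these two elements are root vectors of $\fe_7\subset\fg$, and their roots differ by a root of $\fsl(V')$.
By Theorems~\ref{thm:density} and \ref{thm:E7}, Proposition~\ref{prop:criterion} applies to $\Psi_t(\PLB_5)$ and to $\Phi_t(\PLB_4)$, so these groups have finite index.
The images of $F_5$ and $F_4$ are infinite normal subgroups of them.
They have finite index by Margulis's normal subgroup theorem for lattices in simple Lie groups of real rank at least two \cite{Mar}.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Comparison with the loop Hecke algebra}

\begin{prop}\label{prop:elementary}
Elementary representations are closed under tensor products, duals, subquotients and extensions. They include:
\begin{enumerate}
\item the representations with finite image, and those that are trivial on $F_n$;
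\item the pullbacks along the maps $\PLB_n\to\PLB_{n-1}$ that forget a strand;
\item the Burau representation, and all finite-dimensional modules over the loop Hecke algebra with generic parameter.
\end{enumerate}
\end{prop}

\begin{proof}
Virtually solvable groups are closed under finite products, subgroups, quotients, and extensions with abelian kernel. This gives the first assertion.
Case (1) is clear, and in case (2) the group $\Brun_n$ acts trivially.

The Burau representation with parameter $z$ sends an automorphism to its Fox Jacobian, evaluated at $x_j=z$.
For the inner automorphism of a word $w$ with exponent sum $k$, this matrix has entries $z^k\delta_{ij}+(1-z)\,\partial w/\partial x_j$.
All such matrices preserve the line spanned by $(1,\dots,1)$ and are scalar on the quotient.
So $F_n$ has metabelian image.
The same then holds on the exterior algebra of the Burau representation, which is the Burau--Rittenberg representation of \cite{DMR}.
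By the Schur--Weyl duality of \cite{JLSV}, the generic loop Hecke algebra acts faithfully on it.
Hence the image of $F_n$ in that algebra is metabelian.
\end{proof}

\begin{prop}\label{prop:brunnian}
For $t\neq0$, the groups $\Psi_t(\Brun_5)$ and $\Phi_t(\Brun_4)$ are Zariski dense in $G$ and $E_7$.
In particular, $\LB_5$ and $\LB_4$ have non-elementary representations.
\end{prop}

\begin{proof}
Let $R_j$ be the normal closure of $x_j$ in $F_n$.
The Zariski closure of its image is an infinite normal subgroup of an almost simple group, so it is the whole group.
The commutator of two dense subgroups of a perfect algebraic group is dense.
Hence $[\cdots[[R_1,R_2],R_3],\dots,R_n]$ has dense image, and it is contained in $\bigcap_jR_j=\Brun_n$.
For $\LB_4$, induce the adjoint representation of $E_7$ from $\PLB_4$.
\end{proof}

\subsection{Characteristic finite simple quotients}

Let $\cG$ be the Chevalley group scheme of type $E_8$.
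We use the following case of a theorem of Larsen and Pink \cite[Theorem 0.5]{LP}.
There is a representation $\varrho\colon\cG\to\mathrm{GL}_m$ over $\bZ$ with this property: if $k=\overline\bF_p$ and a finite subgroup $\Gamma\subset\cG(k)$ has the same invariant subspaces in $k^m$ as $\cG(k)$, then $\Gamma$ lies between the fixed group of a Frobenius map and its derived group.
In type $E_8$ this means that $\Gamma\cong E_8(q)$ for some power $q$ of $p$.

\begin{thm}\label{thm:finite}
Both assertions of Theorem~\ref{main:finite} hold for all sufficiently large primes $p$.
\end{thm}

\begin{proof}
The one-parameter groups $\exp(tX_{ij})$, the diagonal torus of $\SL(V)$ and the map $\Sym_5\to G$ are defined over $\bQ$.
So they can be reduced modulo all large primes $p$, and the identities between them persist.
We take $p>5$ so large that the $X_j$ still generate the Lie algebra modulo $p$, and that each $\varrho(\exp(tX_j))$ has degree less than $p$ in $t$.
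Let $k=\overline\bF_p$.
For $t\in k^\times$ we obtain a homomorphism $\LB_5\to\cG(k)$.
Its restriction to $F_5$ has $\LB_5$-invariant kernel and factors through
\[
\psi_t\colon(\bZ/p)^{*5}\to\cG(k),\qquad x_j\mapsto\exp(tX_j).
\]
Let $\Gamma_t$ be the image of $\psi_t$, a finite group.

\medbreak\noindent\textbf{Step 1.}
A $\Gamma_t$-invariant subspace of $k^m$ is invariant under $\exp(aX_j)$ for the $p$ values $a\in\bF_pt$.
By the degree bound it is invariant for all $a\in k$.
The groups $\exp(kX_j)$ generate a closed subgroup whose Lie algebra contains the $X_j$, so they generate $\cG(k)$.
By Larsen--Pink, $\Gamma_t\cong E_8(q)$ for some power $q$ of $p$.
For $t=1$ we have $\Gamma_1\subset\cG(\bF_p)$, so $\Gamma_1=E_8(p)$. This proves (1).

\medbreak\noindent\textbf{Step 2.}
Let $d$ generate $\bF_p^\times$.
By the Fouxe-Rabinovitch theorem (see \cite{Gil}), the automorphism group of a free product of finite groups is generated by partial conjugations, permutations of isomorphic factors, and automorphisms of the factors.
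So $\Aut((\bZ/p)^{*5})$ is generated by the image of $\LB_5$ and by the automorphism $\alpha$ that sends $x_1$ to $x_1^d$ and fixes the other generators.

Let $\Omega$ be the infinite set of all $t\in k$ such that $t^{5(p^r-1)}=d$ for some $r\geq1$.
For such $t$ and $r$, put $s=t^{p^r}$, so that $s^5=dt^5$.
The matrix $\mathrm{diag}(s/(dt),s/t,s/t,s/t,s/t)$ has determinant one, and it conjugates $\psi_t\circ\alpha$ to $\psi_s$.
Moreover, $\psi_s$ is the composite of $\psi_t$ with the $r$th power of the Frobenius automorphism of $\cG(k)$.
Hence $\psi_t\circ\alpha$ and $\psi_t$ have the same kernel.
So $\Gamma_t$ is a characteristic quotient for every $t\in\Omega$.

\medbreak\noindent\textbf{Step 3.}
It remains to see that the orders of the $\Gamma_t$, $t\in\Omega$, are unbounded.
Otherwise a single subgroup of finite index in $(\bZ/p)^{*5}$ would be killed by infinitely many $\psi_t$.
It would then be killed by the homomorphism $\psi_\tau$ to $\cG(\bF_p[\tau])$, where $\tau$ is an indeterminate.
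The image of $\psi_\tau$ would be a finite group of matrices congruent to $1$ modulo $\tau$, hence a $p$-group.
This is impossible, as it surjects onto $\Gamma_1$.
\end{proof}

\subsection{Finite braid group orbits}

We identify $F_5$ with the fundamental group of a sphere with six punctures, with peripheral loops $x_1,\dots,x_5$ and $(x_1\cdots x_5)^{-1}$.
The pure mapping class group is then the image of the pure braid group $\mathrm P_5$ in $\mathrm{Out}(F_5)$.
As in \cite{LLL}, a representation is \emph{of pullback type} if there are a family $\mathcal C$ of six-punctured spheres over a base dominating $\mathcal M_{0,6}$ and a morphism from $\mathcal C$ to a smooth Deligne--Mumford curve $Y$, such that the representation factors through the induced map from the fundamental group of a fibre to $\pi_1(Y)$.

\begin{thm}\label{thm:orbits}
The assertions of Theorem~\ref{main:orbits} hold.
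\end{thm}

\begin{proof}
The conjugacy class of $\Psi_t|_{F_5}$ is fixed by $\mathrm P_5$, because $\Psi_t$ is defined on $\LB_5$.

The elements $\Psi_t(x_j)$ are unipotent by construction.
The inner automorphism $x_1\cdots x_5$ is the full twist, which is central in $\mathrm P_5$.
The group $\mathrm P_5$ is generated by conjugates of $\sigma_1^2$, and these act unipotently on $\fg$ by \eqref{eq:twist}.
So $\mathrm P_5$ acts with determinant one on each generalized eigenspace of the full twist.
The eigenvalues of the full twist are therefore roots of unity of order at most $248$.
Its characteristic polynomial depends continuously on $t$, so it is constant, and at $t=0$ all eigenvalues equal $1$.

Suppose that $\Psi_t|_{F_5}$ is of pullback type.
The generic stabilizer of $Y$ maps to a finite subgroup of $G$ normalized by $\Psi_t(F_5)$, so it maps trivially.
Also, the image of $\pi_1(Y)$ is not virtually abelian.
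So we obtain a Fuchsian group $\Delta$ and a homomorphism $\phi\colon\pi_1(\mathcal C)\to\Delta$ such that $\Psi_t|_{F_5}$ factors through $\phi|_{F_5}$.
The image of $\pi_1(\mathcal C)$ has finite index in the pure mapping class group. Hence some $\delta\in\pi_1(\mathcal C)$ acts on $F_5$ as $\sigma_1^{2m}$, with $m\geq1$.
If $\phi(\delta)$ had finite order $k$, then $\Psi_t(\sigma_1^{2mk})$ would centralize $\Psi_t(F_5)$ and so be trivial, contrary to \eqref{eq:twist}.
Thus $\phi(\delta)$ has infinite order, and its centralizer in $\Delta$ is cyclic.
This centralizer contains $\phi(x_3)$ and $\phi(x_4)$.
But $[X_3,X_4]\neq0$ by Lemma~\ref{lem:bivectors}, a contradiction.

Finally, the traces of the elements of $\Psi_t(F_5)$ on $\fg$ are rational polynomials in $t$.
By Theorem~\ref{main:E8}(3), one of them is not constant, and so it takes transcendental values at transcendental $t$.
A local system of geometric origin has algebraic traces.
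\end{proof}

\end{document}
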